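\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Af}{\mathbb{A}_{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Parabolic Equations on Adeles for All Exponents]{Parabolic Equations on Adeles for All Exponents: Critical Times and Sharp Heat Kernel Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torba and Z\'u\~niga-Galindo studied the equation $\partial_tu+D^\alpha u=0$ on the finite adeles and on the adeles for $\alpha>1$. We consider every $\alpha>0$. For $1\le a<b\le\infty$ we prove that the evolution at time $t$ maps $L^a$ into $L^b$ exactly when $\alpha>1$, or $\alpha=1$ and $t>1/a-1/b$. We obtain two-sided heat kernel bounds for all points and times, and asymptotic formulas for the operator norms. The optimal exponent in their error terms is the supremum of the real parts of the zeros of the Riemann zeta function. On the finite adeles we also determine all non-negative solutions. Finally, we compute the critical time for every global field, and for function fields we decide whether smoothing takes place at that time.
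\end{abstract}
\maketitle

\section{Introduction}

Diffusion on ultrametric spaces models relaxation in systems whose states are arranged hierarchically. On the adeles it also carries arithmetic information. Yasuda \cite{Ya1}, \cite{Ya2} and Urban \cite{Ur} expressed Euler products and the Chebyshev function through exit times of adelic Markov processes. Torba and Z\'u\~niga-Galindo \cite{TZ} found an ultrametric $\|x-y\|$ on the ring $\Af$ of finite adeles which is compatible with the Fourier transform, and introduced the operator $D^\alpha$ with symbol $\|\xi\|^\alpha$. For $\alpha>1$ they proved that the heat kernel $Z(x,t)$ of $D^\alpha$ is bounded and continuous, that it is the transition density of a Markov process, and that it solves the Cauchy problem in $L^2$. They extended these results to the adele ring $\mathbb{A}$.

The closest later work is that of Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW}, who construct Markov semigroups on general ultrametric spaces as mixtures of averaging operators. Their theory applies to $D^\alpha$ for every $\alpha>0$. It provides the process, the semigroup on $L^a$, and the formula for the kernel from which we start. Together with the Prime Number Theorem, that formula also decides whether $Z(0,t)$ is finite, except when $\alpha=t=1$. We claim no novelty for these facts. However, the two-sided estimate \cite[Theorem 2.14]{BGPW} requires a doubling spectral distribution function, and for $D^\alpha$ that function grows like $\exp(\tau^{1/\alpha})$. Aguilar-Arteaga and Estala-Arias \cite{AE} treat all $\alpha>0$ for a different operator, built from a metric in which the volume of a ball equals its radius. Their kernels are always bounded.

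Our main result, Theorem \ref{Main}, gives the full range in which the semigroup $T_tf=Z(\cdot,t)\ast f$ improves integrability. For $1\le a<b\le\infty$,
\[
T_t:L^a\to L^b\ \text{is bounded}\iff \alpha>1,\quad\text{or}\quad\alpha=1\ \text{and}\ t>\frac1a-\frac1b .
\]
The Prime Number Theorem does not decide the critical time $\alpha=1$, $t=1/a-1/b$, where the sign of its error term matters. Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of $\zeta(s)$. We prove that, as $t$ decreases to the critical time,
\[
\frac{\log\log\|T_t\|_{a\to b}}{\log\bigl(1/(t-1/a+1/b)\bigr)}\longrightarrow\frac{\Theta}{1-\Theta}.
\]
The same number $\Theta$ is the optimal error exponent in our two-sided bounds for $Z(x,t)$. A recent preprint \cite{OA} gives $\Theta\le7/8$. Another \cite{Liu} announces the Riemann Hypothesis for all totally real and CM fields, which would give $\Theta=1/2$. We have not verified either, and none of our proofs uses them.

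Section \ref{SecPre} contains the notation and an oscillation lemma for the Chebyshev function. In Section \ref{SecKernel} we construct the kernel and prove the two-sided bounds, see Theorems \ref{Basic} and \ref{TwoSided}. Section \ref{SecSmooth} gives the smoothing range and the asymptotics of the norms, see Theorems \ref{Main} and \ref{Asymp}. The Markov process is recalled in Section \ref{SecMarkov}. In Section \ref{SecCauchy} we solve the Cauchy problem, first in Banach spaces and then for measures, and we show that every non-negative solution arises in this way, see Theorems \ref{Semigroup} and \ref{Widder}. Section \ref{SecA} passes to $\mathbb{A}$. Section \ref{SecGlobal} treats global fields, see Theorem \ref{Global}. Over some function fields, in contrast with $\mathbb{Q}$, smoothing does take place at the critical time.

One case of the classification remains open. It is the critical time for a number field whose zeta function has a real zero greater than $1/2$ and no zero further to the right. We show that a real zero which dominates all the others would reverse the answer found for $\mathbb{Q}$. Thus extending that answer to all number fields requires ruling out such zeros.

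\section{Preliminaries}\label{SecPre}

\subsection{Finite adeles and the Fourier transform}

We follow \cite[Sections 2, 3]{TZ}. The ring $\Af$ is the restricted product of the fields $\mathbb{Q}_p$, and the Haar measure $dx$ gives volume one to $\widehat{\mathbb{Z}}=\prod_p\mathbb{Z}_p$. The space $\mathcal{S}$ of test functions consists of the locally constant functions with compact support, and it is preserved by the Fourier transform. The metric comes from
\begin{equation}\label{norm}
\|x\|=\begin{cases}\max_p|x_p|_p/p&\text{if }x\in\widehat{\mathbb{Z}},\\ \max_p|x_p|_p&\text{if }x\notin\widehat{\mathbb{Z}}.\end{cases}
\end{equation}
Its non-zero values form the set $\mathcal{R}=\{p^j:p\text{ prime},\ j\in\mathbb{Z}\setminus\{0\}\}$. The successor of $r$ in $\mathcal{R}$ is written $r_+$. For $\alpha>0$ and $\varphi\in\mathcal{S}$, the function $D^\alpha\varphi$ is the inverse Fourier transform of $\|\xi\|^\alpha\widehat\varphi(\xi)$.

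For real $r>0$ let $B_r=\{\xi:\|\xi\|\le r\}$ and $\Phi(r)=\operatorname{vol}(B_r)$, and let $V_r$ be the annihilator of $B_r$. Write $\psi(r)=\sum_{p^j\le r,\ j\ge1}\log p$. By \cite[Lemma 3.7, Corollary 3.13]{TZ},
\begin{equation}\label{volume}
\log\Phi(r)=\begin{cases}\psi(r)&\text{if }r\ge1,\\ -\psi(1/r-0)&\text{if }r<1,\end{cases}\qquad V_r=\{x:\|x\|<1/r\},
\end{equation}
where $\psi(v-0)$ is the left limit at $v$. Several of our proofs use only the following two properties.

\begin{itemize}
\item[(P1)] The $B_r$ are increasing compact open subgroups with union $\Af$ and intersection $\{0\}$. For $r\in\mathcal{R}$ they are constant on $[r,r_+)$, and $\Phi(r_+)\ge2\Phi(r)$.
\item[(P2)] The $V_r$ are decreasing compact open subgroups with union $\Af$. They form a base of neighborhoods of $0$, and $\operatorname{vol}(V_r)=1/\Phi(r)$.
\end{itemize}
Put $k_r=\Phi(r)\one_{V_r}$. Then
\begin{equation}\label{kr}
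\widehat{k_r}=\one_{B_r},\qquad k_r\ast k_{r'}=k_{\min(r,r')},\qquad\|k_r\|_a=\Phi(r)^{1-1/a}.
\end{equation}
The $k_r$ form an approximate identity as $r\to\infty$. A test function $\varphi$ satisfies $k_U\ast\varphi=\varphi$ for large $U$, and is then a finite linear combination of indicators of cosets of $V_U$.

\subsection{The Chebyshev function}

Set $\Delta(r)=\psi(r)-r$. We have $\Delta(r)=o(r)$, and
\begin{equation}\label{PNT}
\Delta(r)=O(r^\theta)\qquad\text{for every }\theta>\Theta,
\end{equation}
see \cite[Theorem 30]{In1}. We need a converse which holds for each sign and at every large scale. Localized oscillation theorems and the use of Gaussian weights go back to Tur\'an, Knapowski and Pintz, see \cite{Pi}, \cite{SP} and their references. We include a proof of the version that we use.

\begin{lemma}\label{Osc}
Let $\theta<\Theta$. For all sufficiently large $X$,
\[
\sup_{1\le r\le X}\Delta(r)\ge X^\theta\qquad\text{and}\qquad\sup_{1\le r\le X}\bigl(-\Delta(r)\bigr)\ge X^\theta .
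\]
\end{lemma}

\begin{proof}
We may assume $\theta>0$. Choose $\epsilon>0$, $\theta_1$ and a zero $\rho_0$ of $\zeta$ with $(1+\epsilon)\theta<\theta_1<\re\rho_0$. Fix $L\ge1$ so large that $\re(\rho_0^2+L\rho_0)\ge L\theta_1$ and $\epsilon L\ge8(1+1/\epsilon)$. For $\re s>1$,
\begin{equation}\label{Mellin}
F(s):=\int_0^\infty\Delta(e^v)e^{-sv}dv=-\frac{\zeta'(s)}{s\zeta(s)}-\frac1{s-1}.
\end{equation}
Hence, for $y\ge1$,
\[
G(y):=\frac1{\sqrt{4\pi y}}\int_0^\infty\Delta(e^v)e^{-(v-Ly)^2/4y}dv=\frac1{2\pi i}\int_{\re s=2}F(s)e^{y(s^2+Ls)}ds .
\]
Move the contour to $\re s=-1/2$, through a sequence of heights $Y$ at which $\zeta'/\zeta=O(\log^2Y)$ \cite[Chapter 12]{MV}. The new integral and the residue at $0$ are $O(1)$. Therefore
\[
G(y)=-\sum_\rho\rho^{-1}e^{y(\rho^2+L\rho)}+O(1),
\]
where $\rho$ runs through the non-trivial zeros with multiplicity.

The quantity $\re(\rho^2+L\rho)$ has a maximum $H\ge L\theta_1>0$, attained at finitely many zeros. By dominated convergence, $G(y)=e^{Hy}(P(y)+o(1))$, where $P$ is the real trigonometric polynomial contributed by these zeros. Its frequencies $(2\re\rho+L)\im\rho$ are non-zero, because $\zeta$ has no zero in $(0,1)$. Distinct maximizing zeros give distinct frequencies, because $s^2+Ls$ is injective on $\re s>0$. So $P$ is non-zero and has mean zero. By almost periodicity, there are $c,\ell>0$ such that every interval of length $\ell$ contains a point where $P\ge2c$ and a point where $P\le-2c$.

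If $v>(1+\epsilon)Ly$ and $z=v-Ly$, then $v\le(1+1/\epsilon)z\le z^2/8y$. Since $\Delta(e^v)=O(e^v)$, these $v$ contribute $O(1)$ to $G(y)$. Given a large $X$, put $y_X=\log X/((1+\epsilon)L)$ and choose $y\in[y_X-\ell,y_X]$ with $\pm P(y)\ge2c$. The Gaussian weight has mass at most one, so
\[
\sup_{1\le r\le X}\bigl(\pm\Delta(r)\bigr)\ge ce^{Hy}-O(1)\ge c'X^{\theta_1/(1+\epsilon)}
\]
with $c'>0$. This exceeds $X^\theta$ for large $X$.
\end{proof}

\section{The Adelic Heat Kernel on $\Af$}\label{SecKernel}

From now on $\alpha>0$ is arbitrary unless stated otherwise.

\subsection{Construction of the kernel}

For $t>0$ let $d\sigma_t(r)=\alpha tr^{\alpha-1}e^{-tr^\alpha}dr$. This is a probability measure on $(0,\infty)$, and $\sigma_t([r,\infty))=e^{-tr^\alpha}$.

\begin{definition}
The heat kernel of $D^\alpha$ is
\begin{equation}\label{defZ}
Z_t(x)=Z(x,t)=\int_0^\infty k_r(x)\,d\sigma_t(r)\in(0,\infty].
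\end{equation}
We write $T_tf=Z_t\ast f$.
\end{definition}

This is the kernel of \cite[Section 2.2]{BGPW} for the distance distribution $\exp(-r^{-\alpha})$. By \eqref{volume},
\begin{equation}\label{Zint}
Z(x,t)=\alpha t\int_0^{1/\|x\|}\Phi(r)r^{\alpha-1}e^{-tr^\alpha}dr .
\end{equation}
Splitting the integral at the points of $\mathcal{R}$ gives the series of \cite[Proposition 5.3]{TZ}.

\begin{theorem}\label{Basic}
For all $t,t'>0$ the following assertions hold:
\begin{itemize}
\item[(i)] $Z_t$ is even, it is finite and locally constant on $\Af\setminus\{0\}$, and $Z_t(x)\le Z_t(0)=\lim_{y\to0}Z_t(y)$;
\item[(ii)] $\int Z_t\,dx=1$, $\widehat{Z_t}(\xi)=e^{-t\|\xi\|^\alpha}$ and $Z_t\ast Z_{t'}=Z_{t+t'}$;
\item[(iii)] $\int_{\Af\setminus V_r}Z_t\,dx\le tr^\alpha$ for every $r>0$;
\item[(iv)] $Z_t(0)=\int e^{-t\|\xi\|^\alpha}d\xi$, and $Z_t$ is uniformly continuous if this number is finite.
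\end{itemize}
\end{theorem}

\begin{proof}
If $x\notin V_U$, only $r<U$ contributes to \eqref{defZ}. The integral is then finite and constant on $x+V_U$. Monotone convergence gives the rest of (i). By \eqref{kr} and Fubini's theorem, $\widehat{Z_t}(\xi)=\sigma_t([\|\xi\|,\infty))$, which gives (ii). The integral in (iii) is at most $\sigma_t((0,r))\le tr^\alpha$. Both sides of the identity in (iv) equal $\int\Phi\,d\sigma_t$. If this is finite, \eqref{defZ} exhibits $Z_t$ as a uniform limit of test functions.
\end{proof}

\subsection{Two-sided estimates}

Let $\lambda(r)=r-1/r$ and $\langle r\rangle=r+1/r$. For $\theta\in(0,1)$ and $C\in\mathbb{R}$ define
\[
H_C(x,t)=\sup_{0<r<1/\|x\|}\bigl(\lambda(r)-tr^\alpha+C\langle r\rangle^\theta\bigr).
\]
No primes occur in this expression.

\begin{theorem}\label{TwoSided}
If $\Theta<\theta<1$, there is $C=C(\alpha,\theta)>0$ such that
\begin{equation}\label{twosided}
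t\exp H_{-C}(x,t)\le Z(x,t)\le t\exp H_C(x,t)\qquad\text{for all }x\in\Af,\ t>0 .
\end{equation}
If $0<\theta<\Theta$, each of the two inequalities fails for every $C$. In particular, for any fixed $\alpha>0$, the Riemann Hypothesis is equivalent to the validity of \eqref{twosided} for every $\theta\in(1/2,1)$.
\end{theorem}

\begin{proof}
Let $\theta>\Theta$. By \eqref{volume} and \eqref{PNT}, $|\log\Phi(r)-\lambda(r)|\le C_0\langle r\rangle^\theta$ for all $r>0$. Then \eqref{Zint} gives
\[
Z(x,t)\le t\exp H_{C_0+1}(x,t)\cdot\alpha\int_0^\infty r^{\alpha-1}e^{-\langle r\rangle^\theta}dr .
\]
The last factor is finite, and it is absorbed by increasing the constant.

For the lower bound fix $r<1/\|x\|$, and keep in \eqref{Zint} only the points $v$ with $\lambda(r)-1\le\lambda(v)\le\lambda(r)$. They satisfy $v\le r$ and $\langle v\rangle=(\lambda(v)^2+4)^{1/2}\le2\langle r\rangle$. Also $dv=v\langle v\rangle^{-1}d\lambda(v)$ and $v\ge\langle v\rangle^{-1}$. Hence
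\[
Z(x,t)\ge\alpha t\,(2\langle r\rangle)^{-\alpha-1}\exp\bigl(\lambda(r)-1-C_0(2\langle r\rangle)^\theta-tr^\alpha\bigr).
\]
This is at least $t\exp(\lambda(r)-tr^\alpha-C\langle r\rangle^\theta)$ for a suitable $C$. Now take the supremum over $r$.

Let $\theta<\Theta$. Take a large $X\in\mathcal{R}$ and $x$ with $\|x\|=1/X$, and let $t\downarrow0$. Then $H_{\pm C}(x,t)$ increases to $X+O(X^\theta)$, while
\[
\log\frac{Z(x,t)}t\longrightarrow\log\Bigl(\alpha\int_0^X\Phi(r)r^{\alpha-1}dr\Bigr)=\psi(X)+O(\log X).
\]
The last equality follows from $\Phi(X)/X\le\Phi(r)\le\Phi(X)$ on $[X-1,X]$ and the monotonicity of $\Phi$. So either inequality in \eqref{twosided} would bound one of $\pm\Delta(X)$ from above by $O(X^\theta)$ at all prime powers. For $X\le r<X_+$ we have $\Delta(X_+)-\log X_+\le\Delta(r)\le\Delta(X)$ and $X_+\le2X$. The same one-sided bound would therefore hold for all $r$, contrary to Lemma \ref{Osc}.
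\end{proof}

\begin{proposition}\label{Critical}
If $\alpha=1$, then $\displaystyle\lim_{x\to0}\frac{\log\log Z(x,1)}{\log(1/\|x\|)}=\Theta$.
\end{proposition}

\begin{proof}
Put $X=1/\|x\|$. By \eqref{Zint}, $Z(x,1)=O(1)+\int_1^Xe^{\Delta(r)}dr$, with a positive first term. Since $\Delta(r')\ge\Delta(r)-1$ for $r'\in[r,r+1]$,
\[
\sup_{1\le r\le X-1}\Delta(r)-1\le\log Z(x,1)\le\sup_{1\le r\le X}\Delta(r)+O(\log X).
\]
Apply Lemma \ref{Osc} and \eqref{PNT}.
\end{proof}

\section{Smoothing Properties of the Heat Semigroup on $\Af$}\label{SecSmooth}

In this section $1\le a<b\le\infty$, $\delta=1/a-1/b$ and $\nu=1/(1-\delta)\in(1,\infty]$. The norm $\|T_t\|_{a\to b}$ of $T_t:L^a\to L^b$ is allowed to be infinite. Set
\[
M(t)=\sup_{r>0}\Phi(r)^\delta e^{-tr^\alpha}.
\]

\subsection{The exact range}

\begin{proposition}\label{Norm}
For $t>0$ and $0<\epsilon<1$,
\begin{equation}\label{chain}
M(t)\le\|T_t\|_{a\to b}\le\|Z_t\|_\nu\le\int_0^\infty\Phi^\delta\,d\sigma_t\le\epsilon^{-1}M\bigl((1-\epsilon)t\bigr).
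\end{equation}
If $1<a<b<\infty$, then also $\|T_t\|_{a\to b}\le C(a,b)M(t)$.
\end{proposition}

\begin{proof}
By \eqref{kr}, $T_tk_r\ge\sigma_t([r,\infty))k_r=e^{-tr^\alpha}k_r$ and $\|k_r\|_b/\|k_r\|_a=\Phi(r)^\delta$. This gives the first inequality. The next two are Young's and Minkowski's inequalities, since $\|k_r\|_\nu=\Phi(r)^\delta$. For the last one, insert $\Phi(r)^\delta\le M((1-\epsilon)t)e^{(1-\epsilon)tr^\alpha}$ and integrate.

For the final assertion we use the standard weak type argument for fractional integrals. Assume $M(t)<\infty$. For $x\ne0$, let $r$ be the largest element of $\mathcal{R}$ with $x\in V_r$. By (P1),
\[
Z_t(x)\le\sum_{r'\in\mathcal{R},\ r'\le r}e^{-t(r')^\alpha}\Phi(r')\le M(t)\sum_{r'\in\mathcal{R},\ r'\le r}\Phi(r')^{1-\delta}\le C_\delta M(t)\Phi(r)^{1/\nu},
\]
where $C_\delta=(1-2^{\delta-1})^{-1}$. Given $y>0$, let $r_0\in\mathcal{R}$ be the least element for which the right-hand side exceeds $y$. Then $\{Z_t>y\}\subset V_{r_0}$, and this set has volume at most $(C_\delta M(t)/y)^\nu$. Hence $\|Z_t\|_{L^{\nu,\infty}}\le C_\delta M(t)$. We conclude by the weak Young inequality $\|g\ast f\|_b\le C\|g\|_{L^{\nu,\infty}}\|f\|_a$, valid for $1<a,b,\nu<\infty$ \cite[Section 1.4]{Gr}.
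\end{proof}

\begin{theorem}\label{Main}
Let $\alpha>0$, $t>0$ and $1\le a<b\le\infty$. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $T_t$ is bounded from $L^a(\Af)$ to $L^b(\Af)$;
\item[(ii)] $Z_t\in L^\nu(\Af)$;
\item[(iii)] $\alpha>1$, or $\alpha=1$ and $t>1/a-1/b$.
\end{itemize}
\end{theorem}

\begin{proof}
Recall that $\log\Phi(r)\sim r$ as $r\to\infty$. If (iii) holds, then $M((1-\epsilon)t)<\infty$ for small $\epsilon$, so \eqref{chain} gives (ii). It also shows that (ii) implies (i), and that (i) implies $M(t)<\infty$. If $\alpha<1$, or $\alpha=1$ and $t<\delta$, then $M(t)=\infty$. In the remaining case $\alpha=1$, $t=\delta$ we have $M(t)\ge\exp(\delta\sup_{r\ge1}\Delta(r))=\infty$ by Lemma \ref{Osc}.
\end{proof}

\begin{corollary}
The kernel $Z_t$ is bounded if and only if $\alpha>1$, or $\alpha=1$ and $t>1$. In exactly these cases it is uniformly continuous, and the Fourier integral which defines it in \cite{TZ} converges absolutely.
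\end{corollary}

\begin{proof}
Take $a=1$, $b=\infty$ and use Theorem \ref{Basic}.
\end{proof}

\subsection{Asymptotics of the norms}

Put $N(t)=\log\|T_t\|_{a\to b}$. For $a=1$ and $b=\infty$ this is $\log Z(0,t)$.

\begin{theorem}\label{Asymp}
The following assertions hold.
\begin{itemize}
\item[(i)] Let $\alpha>1$ and $R=(\delta/(\alpha t))^{1/(\alpha-1)}$. As $t\to0$,
\[
N(t)=\delta(1-1/\alpha)R+E(t).
\]
\item[(ii)] Let $\alpha\ge1$ and $R=(\alpha t/\delta)^{1/(\alpha+1)}$. As $t\to\infty$,
\[
N(t)=-\delta(1+1/\alpha)R+E(t).
\]
\end{itemize}
In both cases $E(t)=o(R)$, and the estimate $E(t)=O(R^\theta)$ is true for $\theta>\Theta$ and false for $\theta<\Theta$.
\begin{itemize}
\item[(iii)] Let $\alpha=1$. Then, with the convention $1/0=\infty$,
\[
\lim_{t\downarrow\delta}\frac{\log N(t)}{\log\bigl(1/(t-\delta)\bigr)}=\frac\Theta{1-\Theta}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
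Let $\eta=\sup_{v\ge1}|\Delta(v)|/(v+R)$. Then $\eta\to0$ as $R\to\infty$. For $\Theta<\theta<1$ we have $\eta=O(R^{\theta-1})$, by \eqref{PNT} and the inequality $v^\theta R^{1-\theta}\le v+R$. We shall prove that
\begin{equation}\label{Ebound}
\pm\delta\Delta(R)\le E(t)\le O(\eta R+\log R),
\end{equation}
with the plus sign in (i) and the minus sign in (ii). Since $R$ takes all large real values, the assertions about $E(t)$ then follow from \eqref{PNT} and Lemma \ref{Osc}. Put $\tau=(1-1/R)t$. By \eqref{chain},
\[
\log M(t)\le N(t)\le\log R+\log M(\tau).
\]

(i) Here $tR^\alpha=\delta R/\alpha$, and the choice $r=R$ in $M(t)$ gives the lower bound in \eqref{Ebound}. For all $r>0$ we have $\log\Phi(r)\le(1+\eta)r+\eta R$. With $c=\delta(1+\eta)$,
\[
\sup_{r>0}(cr-\tau r^\alpha)=\Bigl(1-\frac1\alpha\Bigr)c\Bigl(\frac c{\alpha\tau}\Bigr)^{1/(\alpha-1)}=\delta\Bigl(1-\frac1\alpha\Bigr)R+O(\eta R+1).
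\]
This gives the upper bound.

(ii) Here $tR^{-\alpha}=\delta R/\alpha$ and $\log\Phi(1/R)\ge-\psi(R)$, so the choice $r=1/R$ gives the lower bound. For $v>1$ we have $\log\Phi(1/v)\le-(1-\eta)v+\eta R$. With $c=\delta(1-\eta)$,
\[
\sup_{v>0}(-cv-\tau v^{-\alpha})=-\Bigl(1+\frac1\alpha\Bigr)c\Bigl(\frac{\alpha\tau}c\Bigr)^{1/(\alpha+1)}=-\delta\Bigl(1+\frac1\alpha\Bigr)R+O(\eta R+1).
\]
For $r\ge1$ and large $\tau$ we have $\delta\psi(r)-\tau r^\alpha\le(C-\tau)r\le C-\tau$. This is smaller than the preceding supremum, since $\tau$ has order $R^{\alpha+1}$.

(iii) Write $t=\delta(1+h)$ with $h>0$ small. For $0<\theta<\Theta$ put $X=(2h)^{-1/(1-\theta)}$, so that $hX=X^\theta/2$. Lemma \ref{Osc} gives
\[
N(t)\ge\delta\sup_{1\le r\le X}\bigl(\Delta(r)-hr\bigr)\ge\tfrac12\delta X^\theta .
\]
Hence the lower limit is at least $\theta/(1-\theta)$. If $\Theta<\theta<1$, use \eqref{chain} with $\epsilon=h/4$. Since $(1-\epsilon)t\ge\delta(1+h/2)$,
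\[
N(t)\le\log(4/h)+\delta\sup_{r>0}\bigl(Cr^\theta-hr/2\bigr)=O\bigl(h^{-\theta/(1-\theta)}\bigr).
\]
Let $\theta$ tend to $\Theta$ in both estimates.
\end{proof}

\section{Markov Processes on $\Af$}\label{SecMarkov}

The existence of the process for all $\alpha>0$ is contained in \cite{BGPW}. For completeness we check it in the form used in \cite[Theorem 6.3]{TZ}.

\begin{theorem}\label{Markov}
For every $\alpha>0$, the function $Z(x-y,t)$ is the transition density of a Markov process on $\Af$ which is homogeneous in space and time. Its paths are right-continuous, have left limits, and are bounded on bounded time intervals.
\end{theorem}

\begin{proof}
By Theorem \ref{Basic}, $P(t,x,B)=\int_BZ(x-y,t)\,dy$ is a normal transition function. According to \cite[Theorem 3.6]{Dyn}, it suffices to check that, for compact $B$ and $t_0,\epsilon>0$,
\[
\lim_{x\to\infty}\sup_{t\le t_0}P(t,x,B)=0,\qquad\lim_{t\to0}\sup_{x\in B}P\bigl(t,x,\Af\setminus(x+B_\epsilon)\bigr)=0 .
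\]
We use Theorem \ref{Basic}(iii). Outside the compact set $B+V_r$ the first supremum is at most $t_0r^\alpha$, and $r$ can be taken arbitrarily small. The second supremum is at most $tr^\alpha$ once $r$ is so large that $V_r\subset B_\epsilon$.
\end{proof}

\section{Cauchy problem for parabolic type equations on $\Af$}\label{SecCauchy}

\subsection{Initial values in $L^a$ and $C_0$}

Let $\mathcal{X}$ be $L^a(\Af)$ with $1\le a<\infty$, or the space $C_0(\Af)$ of continuous functions vanishing at infinity.

\begin{theorem}\label{Semigroup}
For every $\alpha>0$, $(T_t)$ is a bounded holomorphic $C_0$ semigroup of angle $\pi/2$ on $\mathcal{X}$, with $\|T_z\|\le|z|/\re z$. Its generator is the closure of $-D^\alpha|_{\mathcal{S}}$. Thus the problem $\partial_tu+D^\alpha u=0$, $u(0)=u_0$ is well-posed in $\mathcal{X}$, with solution $T_tu_0$.
\end{theorem}

\begin{proof}
For $\re z>0$ put $Z_z=\alpha z\int_0^\infty k_r\,r^{\alpha-1}e^{-zr^\alpha}dr$. This is a holomorphic $L^1$-valued function, with $\|Z_z\|_1\le|z|/\re z$ and Fourier transform $e^{-z\|\xi\|^\alpha}$. So the operators $T_zf=Z_z\ast f$ form a holomorphic semigroup with the stated bound.

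If $f\in\mathcal{X}$ and $k_U\ast f=f$, then
\[
\frac{f-T_zf}z=\alpha\int_0^U(f-k_r\ast f)r^{\alpha-1}e^{-zr^\alpha}dr .
\]
As $z\to0$, this converges in $\mathcal{X}$ to
\begin{equation}\label{AU}
A_Uf:=U^\alpha f-\alpha\int_0^U(k_r\ast f)\,r^{\alpha-1}dr .
\end{equation}
Such $f$ are dense, so the semigroup is strongly continuous in every proper subsector. If moreover $f\in\mathcal{S}$, taking Fourier transforms shows that $A_Uf=D^\alpha f$.

It remains to see that $\mathcal{S}$ is a core. Let $f$ lie in the domain of the generator. Convolution with $k_U$ commutes with the semigroup, so $k_U\ast f\to f$ in the graph norm. If $\varphi_n\in\mathcal{S}$ and $\varphi_n\to f$ in $\mathcal{X}$, then the test functions $k_U\ast\varphi_n$ tend to $k_U\ast f$ in the graph norm, because $A_U$ is bounded.
\end{proof}

\begin{remark}\label{Duhamel}
The non-homogeneous equation $\partial_tu+D^\alpha u=f$ is then covered by \cite[Proposition 4.1.6]{CH}. Let $u_0$ lie in the domain of the generator and let $f\in C([0,t_0],\mathcal{X})$. Assume that $f$ is integrable in the graph norm or belongs to $W^{1,1}((0,t_0),\mathcal{X})$. Then the unique solution is $T_tu_0+\int_0^tT_{t-\tau}f(\tau)\,d\tau$.
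\end{remark}

\subsection{Measures as initial values and non-negative solutions}

We now prove an adelic analogue of Widder's theorem \cite{Wi}. Versions for non-local equations on $\mathbb{R}^n$ are in \cite{BPSV}, \cite{BSV}, \cite{GQSV}, and we borrow from them the idea of using the jump kernel as a weight. Put
\[
w(x)=\alpha\int_0^1k_r(x)\,r^{\alpha-1}dr .
\]
This function is positive, even, constant on the cosets of $V_1$, and has integral one. Let $\mathcal{M}$ be the space of locally finite complex measures $\mu$ with $\int w\,d|\mu|<\infty$. Since $\int_{\|x\|\ge R}w\,dx\le R^{-\alpha}$ for $R\geq 1$, it contains every measurable function that is $O(1+\|x\|^\gamma)$ for some $\gamma<\alpha$.

\begin{lemma}\label{Weight}
For $t>0$ and $\varphi\in\mathcal{S}$,
\[
Z_t\ge te^{-t}w,\qquad Z_t\ast w\le(1+t)w,\qquad|\varphi|+|D^\alpha\varphi|\le C_\varphi w .
\]
\end{lemma}

\begin{proof}
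The first inequality follows by restricting \eqref{defZ} to $r\le1$. For $r\le1$, \eqref{kr} gives $Z_t\ast k_r\le k_r+tw$ and $w\ast k_r\le k_r+w$. Integrating against $\alpha r^{\alpha-1}dr$, we get $Z_t\ast w\le(1+t)w$ and $w\ast w\le2w$. Every bounded function with compact support is $O(w)$. By \eqref{AU} with $U\ge1$, the function $D^\alpha\varphi$ is the sum of such a function and $-w\ast\varphi$. Finally, $|w\ast\varphi|\le Cw\ast w\le2Cw$.
\end{proof}

\begin{definition}
A weak solution on $(0,t_0)$ is a function $u\in L^1_{\mathrm{loc}}\bigl((0,t_0),L^1(w\,dx)\bigr)$ such that, in the sense of distributions in $t$,
\[
\frac d{dt}\int u(x,t)\varphi(x)\,dx=-\int u(x,t)D^\alpha\varphi(x)\,dx\qquad\text{for all }\varphi\in\mathcal{S}.
\]
We write $\langle u(t),\varphi\rangle$ for the continuous representative of $\int u\varphi\,dx$. The solution has initial value $\mu$ if $\langle u(t),\varphi\rangle\to\int\varphi\,d\mu$ as $t\to0$ for all $\varphi\in\mathcal{S}$.
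\end{definition}

\begin{theorem}\label{Widder}
Let $\alpha>0$ and $0<t_0\le\infty$.
\begin{itemize}
\item[(i)] For $\mu\in\mathcal{M}$, the function $Z_t\ast\mu$ is the unique weak solution on $(0,t_0)$ with initial value $\mu$.
\item[(ii)] Every non-negative weak solution on $(0,t_0)$ equals $Z_t\ast\mu$ for a unique non-negative $\mu\in\mathcal{M}$.
\end{itemize}
In particular, a non-negative locally finite measure is the initial value of a non-negative weak solution if and only if it belongs to $\mathcal{M}$.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{Weight}, $\int|Z_t\ast\mu|\,w\,dx\le(1+t)\int w\,d|\mu|$. Theorem \ref{Semigroup} in $C_0$ gives the pointwise identity $T_t\varphi=\varphi-\int_0^tT_\tau D^\alpha\varphi\,d\tau$, and the integrand is bounded by $C_\varphi(1+\tau)w$. Integrating against $\mu$, we obtain
\[
\int(Z_t\ast\mu)\varphi\,dx=\int\varphi\,d\mu-\int_0^t\!\!\int(Z_\tau\ast\mu)D^\alpha\varphi\,dx\,d\tau .
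\]
This proves existence.

Let $u$ be a weak solution with initial value $0$. If $\widehat\varphi$ is supported in a sphere $\|\xi\|=r$, then $D^\alpha\varphi=r^\alpha\varphi$. Hence $\langle u(t),\varphi\rangle=ce^{-tr^\alpha}$, and $c=0$. A test function with integral zero is a finite sum of such $\varphi$, since its Fourier transform vanishes near the origin. So, for almost every $t$, the function $u(\cdot,t)$ has the same average over all the countably many cosets of the groups $V_r$. Thus $u(x,t)=c(t)$ almost everywhere. By \eqref{AU}, $\int D^\alpha k_1\,dx=0$. Therefore $\langle u(t),k_1\rangle$ is constant, hence zero, and $c(t)=0$ almost everywhere.

(ii) Let $A$ be a coset of $V_U$. By \eqref{AU}, $D^\alpha\one_A\le U^\alpha\one_A$. Since $u\ge0$, the function $e^{tU^\alpha}\langle u(t),\one_A\rangle$ is non-negative and non-decreasing, and so has a finite limit as $t\to0$. These indicators span $\mathcal{S}$. The limits therefore define a positive functional on $\mathcal{S}$, that is, a non-negative locally finite measure $\mu$.

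Taking $U=1$, we have $\mu(A)\le e^t\int_Au(x,t)\,dx$ for all cosets $A$ of $V_1$ and almost every $t$. Multiply by the value of $w$ on $A$ and sum. This gives $\int w\,d\mu\le e^t\int u(x,t)w(x)\,dx<\infty$. Hence $\mu\in\mathcal{M}$, and (i) shows that $u=Z_t\ast\mu$. The measure is unique because it is the initial value of $u$.
\end{proof}

\begin{remark}
If $\mu\ge0$ is locally finite and $\mu\notin\mathcal{M}$, then $Z_t\ast\mu$ is infinite at every point and every time. Indeed, $Z_t\ge te^{-t}w$, and $w(x-y)=w(y)$ whenever $x\in V_r$ and $y\notin V_r$.
\end{remark}

\section{Heat Kernels, Markov Processes and Cauchy problem on $\mathbb{A}$}\label{SecA}

Let $0<\beta\le2$. On $\mathbb{A}=\mathbb{R}\times\Af$ consider the operator $D^{\alpha,\beta}$ of \cite{TZ}, whose symbol is $|\xi_\infty|^\beta+\|\xi_f\|^\alpha$. Let $g_t$ be the symmetric stable density on $\mathbb{R}$ with Fourier transform $e^{-t|\xi_\infty|^\beta}$. Put $Z^{\mathbb{A}}_t(x)=g_t(x_\infty)Z_t(x_f)$, and let $T^{\mathbb{A}}_t$ be convolution with $Z^{\mathbb{A}}_t$.

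\begin{theorem}\label{Adeles}
Let $\alpha>0$ and $0<\beta\le2$.
\begin{itemize}
\item[(i)] $Z^{\mathbb{A}}_t$ is the transition density of a Markov process with the properties listed in Theorem \ref{Markov}.
\item[(ii)] $(T^{\mathbb{A}}_t)$ is the semigroup generated by $-D^{\alpha,\beta}$ on $L^2(\mathbb{A})$.
\item[(iii)] For $1\le a<b\le\infty$ and $\delta=1/a-1/b$, there is $c=c(a,b,\beta)\in(0,\infty)$ such that
\[
\|T^{\mathbb{A}}_t\|_{a\to b}=c\,t^{-\delta/\beta}\|T_t\|_{a\to b}.
\]
Consequently, Theorems \ref{Main} and \ref{Asymp} hold on $\mathbb{A}$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), pair the process of Theorem \ref{Markov} with an independent symmetric stable process. For (ii), note that $Z^{\mathbb{A}}_t$ is integrable, with Fourier transform $\exp(-t|\xi_\infty|^\beta-t\|\xi_f\|^\alpha)$.

For (iii), let $P_t$ be convolution with $g_t$ in the real variable. Since $g_1\in L^1\cap L^\infty$, scaling gives $\|P_t\|_{a\to b}=ct^{-\delta/\beta}$. Product functions show that $\|T^{\mathbb{A}}_t\|_{a\to b}\ge\|P_t\|_{a\to b}\|T_t\|_{a\to b}$. Conversely, as in \cite[Lemma 2]{Be}, Minkowski's inequality with $a\le b$ gives
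\[
\|T_tP_tf\|_b\le\|T_t\|_{a\to b}\bigl\|\|P_tf\|_{L^a(\Af)}\bigr\|_{L^b(\mathbb{R})}\le\|T_t\|_{a\to b}\bigl\|\|P_tf\|_{L^b(\mathbb{R})}\bigr\|_{L^a(\Af)},
\]
and the last norm is at most $\|P_t\|_{a\to b}\|f\|_a$. Since $g_t\in L^\nu$, we have $Z^{\mathbb{A}}_t\in L^\nu$ exactly when $Z_t\in L^\nu$. The extra factor changes $N(t)$ only by $O(1+|\log t|)$.
\end{proof}

\section{Global Fields}\label{SecGlobal}

It is remarked in \cite{TZ} that the theory for $\alpha>1$ extends to global fields. At the critical time, the answer depends on the field.

Let $K$ be a global field. In this section $\Af$ is the restricted product of its non-Archimedean completions, identified with its dual and equipped with the self-dual measure. Let $q_v$ be the size of the residue field at the place $v$. Define $\|x\|$ by \eqref{norm}, using the normalized absolute values $|x_v|_v$, the divisors $q_v$, and the product of the local rings of integers. The ball $B_r$ is given by the conditions $|x_v|_v\le r$ if $r\ge1$, and by $|x_v|_v\le\min(1,q_vr)$ if $r<1$. Hence (P1) and (P2) hold, where $\mathcal{R}$ is the set of non-zero values of $\|\cdot\|$, and
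\[
\Phi(r)=\Phi(1)e^{\psi_K(r)}\quad(r\ge1),\qquad\psi_K(r)=\sum_{q_v^j\le r,\ j\ge1}\log q_v .
\]
The annihilator $V_r$ need not be a ball, but \eqref{defZ} still defines the heat kernel. Proposition \ref{Norm} and Theorems \ref{Basic}, \ref{Markov}, \ref{Semigroup} and \ref{Widder} remain true, since their proofs use only (P1) and (P2).

If $K$ is a number field, put $\kappa=1$. The Prime Ideal Theorem says that $\psi_K(r)\sim r$.

If $K$ is a function field of genus $g$ with constant field $\mathbb{F}_q$, put $\kappa=q\log q/(q-1)$. By Weil's theorem \cite[Chapter 5]{Ro}, the numerator of $\zeta_K(s)$ is $\prod_{i=1}^{2g}(1-\omega_iq^{-s})$, with algebraic integers $\omega_i$ of modulus $\sqrt q$. Moreover, $\sum_{\deg v\mid m}\deg v=q^m+1-\sum_i\omega_i^m$. Summing over $m\le n$, we find
\begin{equation}\label{psiFF}
\psi_K(q^n)=\kappa q^n+\bigl(n-W(n)\bigr)\log q+\mathrm{const},\qquad W(n):=\sum_{i=1}^{2g}\frac{\omega_i^{n+1}}{\omega_i-1}.
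\end{equation}
The numbers $W(n)$ are real. Their sign is a form of Chebyshev's bias, cf.\ \cite{Cha}.

The proof of the next lemma combines Landau's method with Ingham's use of the Fej\'er kernel \cite{In2}. Its second half is a weak form of Littlewood's oscillation theorem.

\begin{lemma}\label{NF}
Let $K$ be a number field. If $\psi_K(r)-r$ is bounded above, then $\zeta_K$ has a real zero $\beta_0>1/2$ and no zero with $\re s>\beta_0$.
\end{lemma}

\begin{proof}
Suppose that $C+r-\psi_K(r)\ge0$ for $r\ge1$. As in \eqref{Mellin},
\[
G(s):=\int_0^\infty\bigl(C+e^v-\psi_K(e^v)\bigr)e^{-sv}dv=\frac Cs+\frac{\zeta_K'(s)}{s\zeta_K(s)}+\frac1{s-1}.
\]
In $\re s>0$, the poles of the right-hand side are exactly the zeros of $\zeta_K$. Let $\beta_0$ be the abscissa of convergence of the integral. There are zeros with real part at least $1/2$, so $\beta_0\ge1/2$, and there is no zero to the right of $\beta_0$. By Landau's theorem \cite[Lemma 15.1]{MV}, the point $\beta_0$ is singular, and hence it is a zero. We must exclude $\beta_0=1/2$.

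In that case all non-trivial zeros have the form $\rho=1/2+i\gamma$. We count them with multiplicity. Fix $Y>0$ and put
\[
f(v)=\bigl(C+e^v-\psi_K(e^v)\bigr)e^{-v/2}\ge0,\qquad f_Y(v)=\sum_{|\gamma|\le Y}\frac{e^{i\gamma v}}\rho .
\]
The Laplace transform $Q(z)$ of $f-f_Y$ converges for $\re z>0$, and it extends holomorphically across the segment $[-iY,iY]$. Let $J(y)=\frac1{2\pi}\int_{-Y}^Y(1-|\tau|/Y)e^{i\tau y}d\tau\ge0$ be the Fej\'er kernel. For $\epsilon>0$,
\[
\int_0^\infty(f-f_Y)(v)e^{-\epsilon v}J(y-v)\,dv=\frac1{2\pi}\int_{-Y}^Y\Bigl(1-\frac{|\tau|}Y\Bigr)e^{i\tau y}Q(\epsilon+i\tau)\,d\tau .
\]
Discard the non-negative term containing $f$, let $\epsilon\to0$, and then let $y\to\infty$. The Riemann--Lebesgue lemma gives $\liminf_{y\to\infty}P_Y(y)\ge0$, where
\[
P_Y(y)=\int_{\mathbb{R}}f_Y(v)J(y-v)\,dv=\sum_{|\gamma|\le Y}\Bigl(1-\frac{|\gamma|}Y\Bigr)\frac{\frac12\cos\gamma y+\gamma\sin\gamma y}{|\rho|^2}.
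\]
By almost periodicity, $P_Y\ge0$ on $\mathbb{R}$. On the other hand, $\gamma\sin(\gamma/Y)\ge\gamma^2/2Y$ for $|\gamma|\le Y$, so
\[
P_Y(-1/Y)\le\frac12\sum_\rho|\rho|^{-2}-\frac{\#\{\rho:1\le|\gamma|\le Y/2\}}{8Y}.
\]
The number of zeros of height at most $Y$ has order $Y\log Y$ \cite[Theorem 5.8]{IK}. The right-hand side is therefore negative for large $Y$, a contradiction.
\end{proof}

We also need the following theorem of Evertse and of van der Poorten and Schlickewei, proved in full in \cite[Appendix]{FH}. Let $\lambda_1,\dots,\lambda_m$ be non-zero algebraic integers with $\max|\lambda_l|>1$, such that no ratio $\lambda_l/\lambda_{l'}$ with $l\ne l'$ is a root of unity. Let $c_1,\dots,c_m$ be non-zero algebraic numbers. Then, for every $\epsilon>0$,
\begin{equation}\label{growth}
\Bigl|\sum_lc_l\lambda_l^n\Bigr|\ge\bigl(\max_l|\lambda_l|\bigr)^{(1-\epsilon)n}\qquad\text{for all large }n .
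\end{equation}

\begin{theorem}\label{Global}
Let $K$ be a global field, $1\le a<b\le\infty$ and $\delta=1/a-1/b$. The operator $T_t:L^a(\Af)\to L^b(\Af)$ is bounded if $\alpha>1$, or $\alpha=1$ and $t>\delta\kappa$. It is unbounded if $\alpha<1$, or $\alpha=1$ and $t<\delta\kappa$. For $\alpha=1$ and $t=\delta\kappa$ the following assertions hold.
\begin{itemize}
\item[(i)] If $K$ is a function field, $T_t$ is bounded if and only if $W(n)>0$ for all large $n$. This condition fails if $\zeta_K(1/2)\ne0$. It holds if $\zeta_K$ vanishes at $1/2$ to order greater than $g$.
\item[(ii)] If $K$ is a number field, $T_t$ is unbounded unless $\zeta_K$ has a real zero $\beta_0>1/2$ and no zero with $\re s>\beta_0$. If there is such a zero and all other zeros lie in a half-plane $\re s\le\beta_1<\beta_0$, then $T_t$ is bounded.
\end{itemize}
\end{theorem}

\begin{proof}
Let $K$ be a number field. Away from the critical time, the proof of Theorem \ref{Main} applies without change. At the critical time, \eqref{chain} shows that boundedness of $T_t$ forces $\psi_K(r)-r$ to be bounded above. So the first part of (ii) follows from Lemma \ref{NF}. For the second part we use the explicit formula \cite[Theorem 7.1]{LO},
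\[
\psi_K(r)=r-\sum_{|\im\rho|\le r}\frac{r^\rho}\rho+O_K(\log^2r)\qquad(r\ge2).
\]
Since $\sum_{|\im\rho|\le r}|\rho|^{-1}=O_K(\log^2r)$, it gives $\psi_K(r)-r\le-r^{\beta_0}$ for large $r$. Hence $\int\Phi^\delta d\sigma_t<\infty$, and \eqref{chain} applies.

Let $K$ be a function field, and put $b_n=\Phi(q^n)^\delta\exp(-tq^{n\alpha})$ for $n\geq0$. The function $\Phi$ is constant on $[q^n,q^{n+1})$, so \eqref{chain} gives
\[
\sup_nb_n\le\|T_t\|_{a\to b}\le\Phi(1)^\delta+\sum_nb_n .
\]
By \eqref{psiFF},
\[
b_n=C\exp\bigl(\delta\kappa q^n-tq^{n\alpha}\bigr)\,q^{\delta(n-W(n))},\qquad W(n)=O(q^{n/2}).
\]
This settles the non-critical cases. At the critical time, $b_n=Cq^{\delta(n-W(n))}$. If $W(n)\le0$ for infinitely many $n$, this sequence is unbounded.

Suppose that $W(n)>0$ for all large $n$. Choose $d\ge1$ divisible by the order of every root of unity among the ratios $\omega_i/\omega_j$. For each residue $n_0$ modulo $d$, collect terms to write $W(n_0+dn)=\sum_lc_l\lambda_l^n$, where the $\lambda_l$ are distinct numbers of the form $\omega_i^d$ and $c_l\ne0$. The sum is not empty, because $W$ is eventually positive. No ratio of two different $\lambda_l$ is a root of unity, and $|\lambda_l|=q^{d/2}$. By \eqref{growth}, $W(n)\ge q^{n/4}$ for all large $n$. Hence $\sum b_n<\infty$, which proves the criterion.

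Finally, let $m$ be the order of $\zeta_K$ at $1/2$, that is, the number of $\omega_i$ equal to $\sqrt q$. If $m=0$, then $q^{-n/2}W(n)$ is a trigonometric polynomial on $\mathbb{Z}$ with mean zero. Were it eventually positive, its mean square would be zero as well, and it would vanish identically. This is absurd. If $m>g$, the bound $|\omega_i/(\omega_i-1)|\le\sqrt q/(\sqrt q-1)$ gives
\[
W(n)\ge(2m-2g)\,\frac{q^{(n+1)/2}}{\sqrt q-1}>0 .\qedhere
\]
\end{proof}

\begin{remark}
Both alternatives in (i) occur. For $K=\mathbb{F}_q(x)$ we have $W=0$, so there is no smoothing at the critical time. Now take the elliptic curve $y^2+y=x^3+c$ over $\mathbb{F}_4$, with $c\notin\mathbb{F}_2$. It has no affine rational point, since $y^2+y$ and $x^3$ lie in $\mathbb{F}_2$ for all $x,y\in\mathbb{F}_4$. Hence $\omega_1=\omega_2=2$ and $W(n)=2^{n+2}$. For its function field and $\alpha=1$, the kernel $Z_t$ is bounded exactly when $t\ge\frac43\log4$. Over $\mathbb{Q}$ the corresponding condition is the strict inequality $t>1$.
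\end{remark}

\end{document}
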